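\documentclass[11pt]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On subgroup depth in symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the depth of $S_a\wr S_b$ in $S_{ab}$ for all $a$ and $b$. This
completes the determination of the depth of the maximal subgroups of the
symmetric groups. For an arbitrary core-free subgroup of $S_n$ or $A_n$, of
depth $d$, we prove that some $d+C$ conjugates have trivial intersection, where
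$C$ is an absolute constant. This is a converse to a theorem of Burciu, Kadison
and K\"ulshammer, and it is best possible up to the value of $C$. We also answer
a question of Burness by showing that every even number $d\geq 4$ is the depth of
a subgroup of a symmetric group.
\end{abstract}

\maketitle

\section{Introduction}

The depth of a subgroup $H$ of a finite group $G$ measures how often one has to
induce and restrict characters before no new constituents appear. Let $M$ be the
induction-restriction table of $H$ in $G$, and write $M^2=MM^t$, $M^3=MM^tM$ and
so on. The depth $d(H,G)$ is the least $d\geq 2$ such that $M^{d+1}$ is bounded
entrywise by a multiple of $M^{d-1}$. Burciu, Kadison and K\"ulshammer
\cite{BKK} proved that $S_n$ has depth $2n-1$ in $S_{n+1}$. Their upper bound is
an instance of a general inequality \cite[Theorem 6.9]{BKK}. If $H\neq 1$ is
core-free, and $\beta(H,G)$ denotes the \textit{base size}, that is, the least
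number of conjugates of $H$ with trivial intersection, then
\begin{equation}\label{upper}
d(H,G)\leq 2\beta(H,G)-1 .
\end{equation}

The formula for $S_n<S_{n+1}$ has since been extended to two of the three kinds
of maximal subgroups. Fritzsche, K\"ulshammer and Reiche \cite{FKR} found the
depth of $S_k\times S_{n-k}$ for $n$ large compared with $k$. For these
intransitive subgroups (\ref{upper}) is always an equality (see del Valle
\cite{dV} and Remark~\ref{young}), and the base size is known
\cite{dVR,MeS}. The primitive subgroups have base size two when $n>12$
\cite{BGS}, and Burness \cite{B} determined the depth in the remaining degrees.
For the imprimitive subgroups $S_a\wr S_b$ the base size was computed by Morris
and Spiga \cite{MS}, building on \cite{BGL}, and the resulting upper bounds for
the depth are recorded in \cite{B}.

For general subgroups the inequality (\ref{upper}) is often strict. The appendix
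to \cite{BKK}, by Danz and K\"ulshammer, shows this for $A_n<A_{n+1}$, and
\cite{B} contains a subgroup of a $2$-group with depth three and base size four.
It is strict in particular when the depth is even. Janabi, Breuer and Horv\'ath
\cite{JBH} constructed subgroups of every even depth, and Burness
\cite[Section 1]{B} asks whether this can be done inside almost simple groups.

We now describe the contents of the paper. In Section~2 we express depth in terms
of intersections of conjugates, and we answer the question of Burness: the
subgroup $A_4\times S_{12k-13}$ of $S_{12k-1}$ has depth $2k$ for every
$k\geq 2$ (Theorem~\ref{th-even}). In Section~3 we find the depth of
$S_a\wr S_b$ in $S_{ab}$ in all cases (Theorem~\ref{th-wreath}), so that the
depth of every maximal subgroup of every symmetric group is now known. The
answer contains an infinite family of maximal subgroups of depth four, beginning
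with $S_{12}\wr S_{14}<S_{168}$. In Section~4 we drop all assumptions on the
subgroup. We prove that there is an absolute constant $C$ such that
$$\beta(H,G)-C\leq d(H,G)\leq 2\beta(H,G)-1$$
for every nontrivial core-free subgroup $H$ of $G=S_n$ or $A_n$
(Theorem~\ref{th-base}). There are subgroups of arbitrarily large base size with
$d\leq\beta+10$, so only the value of $C$ can be improved. We have not
determined that value. Section~4 uses results on primitive groups which depend on
the classification of finite simple groups.

All groups are finite and all characters are complex. We say that a character
\textit{has a $K$-fixed vector} if its restriction to $K$ contains the trivial
character. The irreducible character of a symmetric group labelled by a
partition $\lambda$ is $\chi^\lambda$, and $\lambda'$ is the conjugate
partition. For a permutation group $K$ we write $K_X$ for the setwise stabilizer
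of a set $X$, and $K^\Delta$ for the group induced on an invariant set $\Delta$.

\section{Depth of a core-free subgroup}

The following is a reformulation of the criteria in \cite[Section 3]{BKK}.

\begin{prop}\label{crit}
Let $H\neq 1$ be a core-free subgroup of $G$, and let $k\geq 2$.

1) We have $d(H,G)\leq 2k-1$ if and only if, for all
$\alpha,\alpha'\in\Irr(H)$, there are $g_1,\ldots,g_k\in G$ such that
${}^{g_1}\alpha$ and ${}^{g_k}\alpha'$ have a common constituent on
$K=\bigcap_i g_iHg_i^{-1}$.

2) We have $d(H,G)\leq 2k$ if and only if every $\alpha\in\Irr(H)$ has a
$K$-fixed vector for some intersection $K$ of $H$ with $k-1$ of its conjugates.
\end{prop}

\begin{proof}
Let $\pi=1_H^G$. Restricting a character of $G$ to $H$ and inducing it back
multiplies it by $\pi$. Since $\pi$ is faithful and contains $1_G$, all high
powers of $M$ are positive. Thus $d(H,G)\leq d$ if and only if $M^{d-1}$ is
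positive.

The entries of $M^{2k-2}$ are the numbers
$\langle\alpha^G\pi^{k-2},(\alpha')^G\rangle$. By Mackey's formula this number
is the sum of $\langle{}^{g_1}\alpha,{}^{g_k}\alpha'\rangle_K$ over the
$G$-orbits of tuples $(g_1H,\ldots,g_kH)$. This gives 1).

The entries of $M^{2k-1}$ are
$\langle\alpha^G\pi^{k-1},\chi\rangle=
\langle\alpha\overline{\chi}_H,\pi_H^{k-1}\rangle$ with $\chi\in\Irr(G)$. They
are all positive if and only if $\pi_H^{k-1}$ contains every irreducible
character of $H$. Since $\pi_H^{k-1}$ is the permutation character of $H$ on
$(G/H)^{k-1}$, this gives 2).
\end{proof}

Recall also that a subgroup which is not normal has depth at least three
\cite{BKK}.

\begin{remark}\label{young}\normalfont
An intersection of Young subgroups is a Young subgroup, so it contains a
transposition unless it is trivial. Taking $\alpha=\sgn$ in
Proposition~\ref{crit}, we recover the fact that (\ref{upper}) is an equality
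for proper nontrivial Young subgroups of $S_n$. This use of the sign character
comes from \cite{BKK,dV}.
\end{remark}

\subsection{Subgroups of even depth}

\begin{theorem}\label{th-even}
Let $k\geq 2$ and $n=12k-1$. The subgroup $H=A_4\times S_{n-12}$ of $S_n$, with
eight fixed points, has depth $2k$.
\end{theorem}

\begin{proof}
Consider conjugates $H_i=L_i\times\Sym(\Omega\setminus T_i)$, $1\leq i\leq k$,
with intersection $K$. Here $|\Omega|=n$, $|T_i|=12$, and $L_i\cong A_4$ moves
four points of $T_i$.

First let $H_1=H$, and choose the $T_i$ pairwise disjoint, except that
$T_1\cap T_2$ consists of two points which are moved by $L_1$ and fixed by
$L_2$. The $T_i$ cover all points but one, and $K$ acts trivially on $T_1$.
Hence $K\leq L_2\times\cdots\times L_k$. The sets $T_i\setminus T_1$, $i\geq2$,
are disjoint and have at least ten points each. A Young diagram with at least
ten boxes has a row or column of length at least four. So every irreducible
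character of $\Sym(T_i\setminus T_1)$ has an $L_i$-fixed vector. Therefore every
irreducible character of $H$ has a $K$-fixed vector, and $d(H,S_n)\leq 2k$.

Now let $\omega$ be a linear character of order three of $A_4$. Suppose that, for
some choice of the $H_i$, the character $\alpha=\omega\otimes\sgn$ of $H_1$ and
the character $\alpha'=\omega\otimes 1$ of $H_k$ agree on $K$. Then at most one
point lies outside all the $T_i$, since a transposition of two such points
would separate $\alpha$ from $\alpha'$. Thus
$\sum_i|T_i|-|\bigcup_iT_i|\leq 2$. Call a point \textit{shared} if it lies in
more than one $T_i$. A $3$-cycle in $L_1$ or $L_k$ which moves no shared point
would lie in $K$ and separate $\alpha$ from $\alpha'$. So each of $L_1$ and
$L_k$ moves at least two shared points. It follows that there are exactly two
shared points $v,w$, and that they lie in $T_1$ and $T_k$ only.

Let $t_1\in L_1$ and $t_k\in L_k$ be the involutions which interchange $v$ and
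$w$. Let $t$ act as $t_1$ on $T_1$, as $t_k$ on $T_k$, and trivially elsewhere.
Then $t\in K$, and $t$ induces a transposition outside $T_1$. Hence
$\alpha(t)=-1$ and $\alpha'(t)=1$, a contradiction. By Proposition~\ref{crit},
$d(H,S_n)>2k-1$.
\end{proof}

\section{Inclusions of wreath products in symmetric groups}

In this section $a,b\geq 2$, $n=ab\geq 6$, $G=S_n=\Sym(\Omega)$ and
$H=S_a\wr S_b$. We put $d(a,b)=d(H,G)$ and
$$\kappa(a,b)=\begin{cases}\lceil\log_b(a+2)\rceil+1&\text{if } b\geq 3,\\
\lceil\log_2(a+3)\rceil+1&\text{if } b=2.\end{cases}$$
By \cite[Theorem 1.1]{MS}, the base size equals $\kappa(a,b)$, except that it
equals $\kappa(a,b)+1$ if
\begin{equation}\label{exceptions}
a=2,\quad\text{or}\quad b=a+2,\quad\text{or}\quad
(a,b)\in\{(3,6),(3,7),(4,7),(7,3),(4,2)\}.
\end{equation}

\subsection{A lower bound}
The conjugates of $H$ are the stabilizers of the partitions of $\Omega$ into $b$
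parts of size $a$. Let $K$ be the stabilizer of $k$ such partitions, the first
of which belongs to $H$. If $K$ contains no transposition, a point is determined
by the $k$ parts containing it. As in \cite{MS}, we then regard $\Omega$ as a
subset of $[b]^k$, where $[b]$ is a set of size $b$. The complement $Z$ of
$\Omega$ has exactly $b^{k-1}-a$ points in each coordinate hyperplane, and $K$
is the stabilizer of $Z$ in $S_b^k$. Every such set $Z$ arises in this way.

Let $\tau$ be the sign character of $S_b$, inflated to $H$. The linear
characters of $H$ are generated by $\tau$ and by the sign $\sgn$ on $\Omega$. We
write $\tau_i$ for the sign of the action of $K$ on the parts of the $i$-th
partition. For $\lambda\vdash b$ let $\theta_\lambda$ be the product of $\sgn$
with the inflation of $\chi^\lambda$. The transpositions of $H$ are conjugate
and generate the base group. So the $\theta_\lambda$ are exactly the irreducible
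characters of $H$ in which a transposition acts as $-1$. In particular,
$\theta_\lambda$ can have a $K$-fixed vector only if $K$ comes from a set $Z$ as
above.

\begin{prop}\label{lower}
We have $d(a,b)\geq 2\kappa(a,b)-1$.
\end{prop}

\begin{proof}
Put $k=\kappa(a,b)-1$. We may suppose that $k\geq 2$. We have to find one
$\lambda$ such that $\theta_\lambda$ has no $K$-fixed vector for any set
$Z\subseteq[b]^k$ as above. By the definition of $\kappa$, the set $Z$ has at
most one point in each hyperplane if $b\geq 3$, and at most two if $b=2$.

Let $b\geq3$. Then $Z$ is empty or, after relabelling, the diagonal. Hence $K$
induces $S_b$ on the first coordinate, and $\theta_{(b-1,1)}$ restricts to an
irreducible character of $K$ of degree $b-1>1$.

Let $b=2$, so that $K$ is a group of translations of $\F_2^k$. Then $Z$ is
empty, a pair of antipodal points, or a set of four points with sum zero, that
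is, an affine plane. In each case $K$ contains a translation $t$ with nonzero
first coordinate. As $\sgn(t)=(-1)^a$, the character $\sgn\cdot\tau^{a+1}$ takes
the value $-1$ at $t$.
\end{proof}

In view of (\ref{upper}), only the cases (\ref{exceptions}) remain.

\subsection{Fixed vectors of dihedral groups}
The restriction of $\chi^\lambda$ to a dihedral subgroup has been studied in
detail by Velmurugan \cite{V}. We give a direct proof of the case that we need.
It rests on Klyachko's theorem \cite{Kl}: for $m\geq 7$, an $m$-cycle has the
eigenvalue $e^{2\pi i/m}$ in every nonlinear irreducible representation of
$S_m$.

\begin{lemma}\label{dihedral}
Let $b=2m\geq 14$, and let $D\leq S_b$ be the group of maps $x\mapsto\pm x+j$ of
$\mathbb{Z}/b\mathbb{Z}$. If $\lambda=(3,1^{b-3})$, or if
$\lambda_1,\lambda_1'\leq b-3$, then $\chi^\lambda$ has a $D$-fixed vector.
\end{lemma}

\begin{proof}
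Let $W$ be the permutation module, with basis $e_x$. Then $\Lambda^2W$ affords
$\chi^{(b-1,1)}+\chi^{(b-2,1,1)}$. For $1\leq j<m$, the $D$-module generated by
$e_0\wedge e_j$ is induced from the nontrivial character of the group generated
by $x\mapsto j-x$. It contains the restriction of the sign character of $S_b$
if this reflection is odd, which happens for every second $j$. So $\Lambda^2W$
contains that character of $D$ at least three times, while $W$ contains it at
most once. This settles $\lambda=(b-2,1,1)'=(3,1^{b-3})$.

The Specht module for $(m,m)$ has a basis consisting of the products
$\prod(x_i-x_j)$ over the chords of the noncrossing perfect matchings of the
$b$-gon, and $D$ permutes this basis up to sign. The matching formed by three
consecutive nests of $1$, $2$ and $m-3$ chords has trivial stabilizer. So this
module contains the regular $D$-module, which settles $(m,m)$ and its conjugate.

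For the other $\lambda$, let $V$ afford $\chi^\lambda$, and let $S_m\times S_m$
be the stabilizer of the even and of the odd residues. We claim that the
restriction of $V$ to $S_m\times S_m$ has a constituent
$\chi^\mu\otimes\chi^\nu$ with $\mu\neq\nu$ and both factors nonlinear. Granting
this, put $D_0=D\cap(S_m\times S_m)$, a dihedral group of order $2m$. By
Klyachko's theorem both factors contain the irreducible $D_0$-module in which
$x\mapsto x+2$ has the eigenvalue $e^{2\pi i/m}$. This module is self-dual, so
the $(\mu,\nu)$-isotypic component of $V$ contains a $D_0$-fixed vector
$v\neq0$. The rotation $\rho:x\mapsto x+1$ carries $v$ into the
$(\nu,\mu)$-component. Hence $v+\rho v$ is nonzero and fixed by $D$.

To prove the claim we may assume $\lambda_1\geq\lambda_1'$. If
$\lambda_1\geq m$, take $\mu=(m-1,1)$, and let $\nu$ consist of the row lengths
$\lambda_1-m+1,\lambda_2-1,\lambda_3,\ldots$ of $\lambda/\mu$ in decreasing
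order. This pair occurs by the Littlewood--Richardson rule, and
$\nu_1\leq m-2$. It is as required unless $\nu=(1^m)$. In that case
$\lambda=(m,2,1^{m-2})$, and we take $\nu=(2,1^{m-2})$ instead.

If $\lambda_1<m$, all factors which occur are nonlinear. Suppose that always
$\mu=\nu$. Write $T_A$ for the sum of the transpositions of a set $A$, and put
$X_i=\sum_{j\neq i}(i\;j)$. For every set $A$ of size $m$, with complement $B$,
the element
$$2(T_A-T_B)=\sum_{i\in A}X_i-\sum_{i\in B}X_i$$
annihilates $V$. So all the $X_i$ agree on $V$, and they act as a scalar because
their sum is central. The eigenvalues of the Jucys--Murphy element $X_i$ are the
contents of the removable boxes of $\lambda$. Hence $\lambda$ is a rectangle,
both of whose sides are at least $3$. Its first row and column together have at
most $m$ boxes, and we choose $\mu\subset\lambda$ of size $m$ containing them.
Any $\nu$ occurring with this $\mu$ has $\nu_1<\lambda_1=\mu_1$, a
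contradiction.
\end{proof}

\subsection{The case $b=a+2$}
We put
$$\mathcal{E}=\{14,18,22,26,30\}\cup\{34,36,38,40,\ldots\}.$$

\begin{prop}\label{plustwo}
Let $b\geq 5$. Then $d(b-2,b)=4$ if $b\in\mathcal{E}$, and $d(b-2,b)=5$
otherwise.
\end{prop}

\begin{proof}
The base size is $3$, so the depth is at most $5$. We apply
Proposition~\ref{crit} with $k=2$. A set $Z\subseteq[b]^2$ is now a $2$-regular
bipartite graph. It is a union of cycles of lengths $2m_1,2m_2,\ldots$, with
$m_i\geq2$ and $\sum m_i=b$, and $K$ is its group of side-preserving
automorphisms. If $\sigma$ is the sign of the action on the edges of $Z$, then
$\sgn=\sigma(\tau_1\tau_2)^b$ on $K$. The group $K$ is generated by the
following elements, which are supported on cycles of length $2m$:
\begin{itemize}
\item rotations of one cycle by two steps, with $\sigma=1$ and
$\tau_1=(-1)^{m-1}$;
\item reflections of one cycle through a vertex, with $\sigma=(-1)^m$ and
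$\tau_1\tau_2=(-1)^{m-1}$, and with $\tau_1=(-1)^{(m-1)/2}$ if $m$ is odd;
\item involutions interchanging two cycles, with $\sigma=1$ and
$\tau_1=(-1)^m$.
\end{itemize}
The reflections show that $\sigma\tau_1\tau_2$ is never trivial. If $b$ is odd,
this says that $\sgn$ never has a $K$-fixed vector, so the depth is $5$. From
now on let $b$ be even, so that $\sgn=\sigma$. The pair
$\alpha=\sgn\cdot\tau$, $\alpha'=\tau$ then shows that the depth is at least
$4$.

Suppose that the depth is $4$. Then $\theta_{(1^b)}=\sigma\tau_1$ is trivial on
some $K$. By the list above, this happens exactly when the $m_i$ are distinct
and congruent to $3$ modulo $4$. An even number $b$ is such a sum if and only if
\begin{equation}\label{sums}
\begin{array}{lll}
b\equiv 2\pmod 4\text{ and } b\geq 10,&\text{with}& b=3+(b-3),\text{ or}\\
b\equiv 0\pmod 4\text{ and } b\geq 36,&\text{with}& b=3+7+11+(b-21).
\end{array}
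\end{equation}
Thus $b\in\mathcal{E}\cup\{10\}$.

To exclude $b=10$, we show that $\chi^{(8,1,1)}$ never contains $\sigma$ on $K$.
Let $W$ be the permutation module on the first side of $Z$. If some $m_i$ is
odd, then two of them are. Any two vertices are then fixed by a reflection with
$\sigma=-1$, so $\Lambda^2W$ does not contain $\sigma$. If all $m_i$ are even,
then $\sigma=1$, and $K$ has $r\leq 2$ orbits on the first side. Two vertices in
the same orbit are interchanged by an element of $K$, and $K$ is transitive on
the product of two distinct orbits. So the fixed space of $K$ in $\Lambda^2W$
has dimension $r-1$, and it is accounted for by $\chi^{(9,1)}$.

Conversely, let $b\in\mathcal{E}$. Join two vertices $u,v$ by three internally
disjoint paths of lengths $3$, $5$ and $2b-7$. This gives a bipartite graph with
$b$ vertices on each side and no nontrivial side-preserving automorphism. Take
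two partitions whose parts are indexed by the two sides. Let two parts meet in
no point if they are adjacent, in two points if they are $u$ and $v$, and in one
point otherwise. All parts have size $b-2$, and the stabilizer of the two
partitions is generated by a transposition. It has a fixed vector in every
irreducible character of $H$ other than the $\theta_\lambda$.

It remains to find, for each $\lambda\vdash b$, a graph $Z$ such that
$\chi^\lambda$ contains $\sigma$ on $K$. If $\lambda_1\geq b-2$, take
$(m_i)=(b-6,4,2)$. Then $\sigma=1$ and $K$ acts through
$S_{b-6}\times S_4\times S_2$, so Young's rule applies. If $\lambda'$ is $(b)$,
$(b-1,1)$ or $(b-2,2)$, take the $m_i$ from (\ref{sums}). Then $\sigma=\tau_1$
and $K$ acts through $S_{b-3}\times S_3$, so Young's rule applies to $\lambda'$.
For all other $\lambda$ take a single cycle. Then $\sigma=1$, and
Lemma~\ref{dihedral} applies.
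\end{proof}

\subsection{The remaining cases}

\begin{lemma}\label{five}
We have $d(2,3)=7$, $d(2,b)=5$ for $b\geq4$, and $d(3,6)=5$.
\end{lemma}

\begin{proof}
The upper bounds follow from (\ref{upper}). An outer automorphism of $S_6$ maps
$S_2\wr S_3$ to $S_2\times S_4$. So Remark~\ref{young} gives $d(2,3)=7$, a value
also noted in \cite{B}.

Let $a=2$ and $b\geq 4$, so that the partitions are perfect matchings. Consider
the $H$-module of functions on $\Omega$ which take opposite values at the two
ends of each edge of the first matching. The union of two matchings consists of
alternating cycles and double edges. Hence every edge of the first matching is
reversed by an element of their common stabilizer $K$. So the module has no
$K$-fixed vector, and $d(2,b)>4$.

For $(a,b)=(3,6)$ and $k=2$, the set $Z$ is a cubic bipartite graph on twelve
vertices, and $\sgn$ is the sign on its edges. We show that $K$ always contains
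an odd element. If two vertices have the same neighbours, their transposition
is one. This covers the disconnected graph $2K_{3,3}$. There are exactly five
connected cubic bipartite graphs on twelve vertices \cite{Br}. Listing the
neighbourhoods of the vertices on one side, they are
\begin{gather*}
123,123,124,356,456,456;\qquad 123,123,145,246,356,456;\\
\text{the translates of }\{0,1,2\}\bmod 6;\qquad
\text{the translates of }\{0,1,3\}\bmod 6;\\
123,124,135,256,346,456.
\end{gather*}
(These are distinct: they have $10,6,6,3,4$ quadrilaterals, and only the first
two have a repeated neighbourhood.) In the third and fourth, translation by $1$
induces three $6$-cycles on the edges. In the last, $(1\,6)(2\,4\,3\,5)$ induces
four $4$-cycles and one transposition on the edges. Hence $d(3,6)>4$.
\end{proof}

\begin{lemma}\label{small}
We have $d(4,2)=7$, $d(3,7)=d(4,7)=3$ and $d(7,3)=5$.
\end{lemma}

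\begin{proof}
The lower bounds come from Proposition~\ref{lower}. For the upper bounds we use
part 1) of Proposition~\ref{crit}.

For $(4,2)$ take $\Omega=\{x\in\F_2^4: x_2+x_3=x_1x_4\}$. Then $K$ is generated
by the translation $(0,1,1,0)$, which acts as a double transposition on each
part of the first and of the last partition. A double transposition has a fixed
vector in every irreducible representation of $S_4$. So $1_K$ is a common
constituent for all $\alpha,\alpha'$.

In the other cases we first show that an element $t\in H$ which moves a part is
not a scalar in any nonlinear irreducible representation of $H$. Suppose that
$t$ is a scalar and maps one part to another. Then the symmetric groups on these
two parts have the same image, which is abelian because they commute. Hence all
their transpositions have the same image. By conjugation this holds for all
transpositions of $H$, so they act as one scalar. Up to the factor $\sgn$, the
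representation therefore comes from $S_b$. It is linear, because for
$b\in\{3,7\}$ the group $S_b$ has trivial centre and its nonlinear irreducible
representations are faithful.

Consequently a group $K$ of order two which moves a part of the first and of the
last partition deals with all pairs $\alpha,\alpha'$ that are not both linear.

For $(3,7)$ and $(4,7)$ we take a cubic bipartite graph on fourteen vertices as
$\Omega$ and as $Z$, respectively. The incidence graph of the Fano plane gives a
perfect group $K$, which deals with the linear pairs. Next take the
neighbourhoods
$$012,\ 013,\ 024,\ 145,\ 236,\ 356,\ 456 .$$
The pairs lying in two of these triples form the paths $1,0,2$ and $4,5,6,3$.
It follows that $K$ is generated by $(1\,2)(3\,4)(5\,6)$, which moves vertices
on both sides.

For $(7,3)$ consider the following subsets of $\F_3^3$:
\begin{align*}
Z_1&=\{\pm(0,1,1),\ \pm(1,0,1),\ \pm(1,1,0)\},\\
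Z_2&=\{(0,0,\pm1),\ (1,\pm1,0),\ (-1,1,1),\ (-1,-1,-1)\}.
\end{align*}
Both project bijectively onto $\{(y,z):y+z\neq0\}$, whose stabilizer consists of
the six maps $(y,z)\mapsto\pm(y+c,z-c)$. Only those with $c=0$ respect the
fibres of the first coordinate. So $K$ has order two, with generator
$(x,y,z)\mapsto(-x,-y,-z)$ for $Z_1$ and $(x,y,z)\mapsto(x,-y,-z)$ for $Z_2$.
The set $Z_1$ deals with the pairs that are not both linear. Let $Z_3$ be
obtained from $Z_2$ by exchanging the first and last coordinates. On the three
generators, $(\sgn,\tau_1,\tau_3)$ takes the values $(1,-1,-1)$, $(-1,1,-1)$ and
$(-1,-1,1)$. Every product of $\sgn$, $\tau_1$ and $\tau_3$ is trivial on one of
them, and this deals with the linear pairs.
\end{proof}

\subsection{Depth of the maximal subgroups}
The subgroup $S_2\wr S_2=D_8$ has depth four in $S_4$
\cite[Example 2.6]{BKK}. Together with the results above, this proves:

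\begin{theorem}\label{th-wreath}
Let $a,b\geq2$. The depth of $S_a\wr S_b$ in $S_{ab}$ is
$$2\lceil\log_b(a+2)\rceil+1\ \text{ if } b\geq3,\qquad
2\lceil\log_2(a+3)\rceil+1\ \text{ if } b=2,$$
with exactly the following exceptions.

(i) If $a=2$, the depth is $4$ for $b=2$, it is $7$ for $b=3$, and it is $5$ for
$b\geq4$.

(ii) If $(a,b)=(3,6)$, the depth is $5$.

(iii) If $b=a+2\geq5$, the depth is $4$ when $b\in\{14,18,22,26,30\}$ or when
$b\geq34$ is even, and it is $5$ otherwise.
\end{theorem}

The intransitive maximal subgroups have odd depth by Remark~\ref{young}. By
\cite{B,BGS}, the only core-free primitive maximal subgroup of even depth is
$A_6.2^2<S_{10}$, of depth four. We obtain:

\begin{cor}
For $n\geq5$, the maximal subgroups $H\neq A_n$ of $S_n$ which have even depth
are $A_6.2^2<S_{10}$ and $S_{b-2}\wr S_b<S_{b(b-2)}$ with $b\in\mathcal{E}$. All
of them have depth four.
\end{cor}

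\section{Depth and base size}

In this section $G$ is $S_n$ or $A_n$, acting on $\Omega=\{1,\ldots,n\}$, and
$H$ is a nontrivial core-free subgroup. Up to Theorem~\ref{th-base} we assume
that $n$ exceeds a suitable absolute constant. We put
$$q=\lfloor\sqrt n\rfloor,\qquad \eps=10^{-7},\qquad \delta=\eps^2/20 .$$
For $K\leq S_n$ let $c(K)$ be the largest size of a set $\Delta$ with
$\Alt(\Delta)\leq K$. The maximal such sets of size at least three are pairwise
disjoint. We put $s=n-c(H)\geq1$. A primitive group is called \textit{proper} if
it does not contain the alternating group of its degree.

The plan is as follows. If the depth is at most $2k$, then some intersection $K$
of $k$ conjugates has $c(K)\leq q+1$. After intersecting with boundedly many
further conjugates, we obtain a group which meets one of its own conjugates
trivially.

We use three facts about a proper primitive group $P$ of large degree $r$.

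\smallskip
(P1) There is $g\in A_r$ with $P\cap gPg^{-1}=1$ \cite{BGS}.

(P2) Every nontrivial element of $P$ moves at least $2(\sqrt r-1)$ points
\cite{LS}.

(P3) We have $|P|<50r^{\sqrt r}$. Moreover, either $|P|<r^{1+\log_2r}$, or $P$
lies in $S_m\wr S_t$ acting on the $t$-tuples of $j$-subsets of an $m$-set, with
$j\leq m/2$ and $(j,t)\neq(1,1)$ \cite{Ma}.

\smallskip
In \cite{BGS}, base size two is proved for the proper primitive maximal
subgroups of $S_r$ and $A_r$ with $r>12$. This gives (P1), since such a maximal
subgroup of $S_r$ contains odd elements.

\subsection{Two kinds of intersections}
The first lemma uses a nearly square diagram, as Danz and K\"ulshammer do in the
appendix to \cite{BKK}.

\begin{lemma}\label{square}
If $d(H,G)\leq2k$, then some intersection $K$ of $k$ conjugates of $H$ satisfies
$c(K)\leq q+1$.
\end{lemma}

\begin{proof}
Choose $\lambda\vdash n$ with $\lambda_1,\lambda_1'\leq q+1$, and apply
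Proposition~\ref{crit} to a constituent of $\chi^\lambda$ on $H$. This gives $K$
such that $\chi^\lambda$ has a $K$-fixed vector. If $\Alt(\Delta)\leq K$, then
$\chi^\lambda$ has a linear constituent on $\Sym(\Delta)$. So $\lambda$ has a
row or column of length at least $|\Delta|$.
\end{proof}

\begin{lemma}\label{mark}
Every subset of $\Omega$ of size at most $s$ is stabilized by an intersection of
at most $40$ $G$-conjugates of $H$.
\end{lemma}

\begin{proof}
It suffices to find $g\in A_n$ such that $H\cap gHg^{-1}$ stabilizes a set $Y$
with $s/10\leq|Y|\leq n/2$. Indeed, every set of size at most $|Y|$ is the
intersection of two $A_n$-translates of $Y$, and the given set is a union of ten
such sets.

If all orbits of $H$ have length at most $0.9n$, then some union of orbits has
size between $n/10$ and $n/2$. So let $\Delta$ be an orbit with
$|\Delta|>0.9n$. If $H^\Delta\geq\Alt(\Delta)$, then the kernel of $H$ on
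$\Omega\setminus\Delta$ is nontrivial by comparison of orders. Hence it contains
$\Alt(\Delta)$, and $Y=\Omega\setminus\Delta$ has size $s$. If $H^\Delta$ is a
proper primitive group, then (P1) gives $g$ such that $H\cap gHg^{-1}$ fixes
$\Delta$ pointwise.

Finally let $H^\Delta$ preserve a system of $b\geq2$ blocks of size $a\geq2$.
The group $\Alt(\Delta)$ is transitive on the partitions of this shape. If
$b\geq3$, choose $g\in\Alt(\Delta)$ so that the system and its image have
exactly $\lfloor b/3\rfloor$ blocks in common, and let $Y$ be their union. If
$b=2$, choose $g$ so that the four intersections of blocks have sizes
$\lfloor a/3\rfloor$ and $a-\lfloor a/3\rfloor$, and let $Y$ be the union of the
two smaller ones.
\end{proof}

\subsection{Groups which meet a conjugate trivially}

\begin{lemma}\label{thin}
A proper primitive group $P$ of large degree $r$ has at most $2^f$ elements
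which move exactly $f$ points.
\end{lemma}

\begin{proof}
By (P2) and (P3), we may assume that $0<f<r/2$ and that $P\leq S_m\wr S_t$ as in
(P3). An element outside the base group moves at least $r/2$ points, so we only
have to count elements $(x_1,\ldots,x_t)\in S_m^t$. Suppose that $x_i$ moves $h$
points. Choose a random $j$-set and a random point $z$ in it. Then $x_i(z)$ lies
outside the set with probability $\frac hm\cdot\frac{m-j}{m-1}\geq\frac h{2m}$.
Hence $h\leq2mf/r$. Each $x_i$ is therefore a product of at most $2mf/r$
transpositions, and there are at most $m^{4tmf/r}$ elements to count. Since
$m^t\leq r$ and $m\leq2\sqrt r$, this is at most $r^{8f/\sqrt r}\leq2^f$.
\end{proof}

We call $K\leq S_n$ \textit{reduced} if its orbits have length at most
$(\eps q)^2$ and it preserves a partition of $\Omega$ in which every part
$\Delta$ is of one of the following types:

\smallskip
(I) $\Delta$ is $K$-invariant and $|\Delta|\leq q$;

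(II) $2\leq|\Delta|\leq\eps q$;

(III) $\Delta$ is $K$-invariant, $|\Delta|>q$, and $K^\Delta$ lies in a proper
primitive group.

\smallskip
We need the local lemma for random permutations; see \cite{LSz} for one
permutation and \cite{HS} for several. Take finitely many independent uniformly
random permutations, and finitely many events, each of which prescribes some of
their values. Two events are \textit{neighbours} if they involve the same
argument, or the same value, of one of the permutations. Suppose that there are
numbers $0\leq x_E<1$ with $\Pr(E)\leq x_E\prod_{E'}(1-x_{E'})$ for all $E$,
where $E'$ runs over the neighbours of $E$. Then with positive probability none
of the events occurs.

\begin{prop}\label{two}
Let $K$ be reduced. Then there are $X\subseteq\Omega$ with $|X|\leq q$ and
$g\in S_n$ such that $K_X\cap gK_Xg^{-1}=1$.
\end{prop}

\begin{proof}
\textit{Step 1: bins.} We divide $\Omega$ into sets of size between $q/3$ and
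$q$, called \textit{bins}, so that every part of type (I) or (II) lies in a bin.
Start with these parts and with the single points of the parts of type (III).
Merge two sets of size at most $q/2$ as long as this is possible. If one such
set is left, merge it with any other set. If this last union has more than $q$
points, list it part by part and cut it in the middle. If the cut falls inside a
part of type (II), move it to the end of that part. If it falls inside a part of
type (I), let $X$ be one of the two portions, and replace that part by its two
portions. In all other cases let $X$ be empty. We replace $K$ by $K_X$, which is
again reduced.

\textit{Step 2: a random permutation.} Let $\mu_1\geq\mu_2\geq\cdots$ be the
sizes of the bins. For $j\leq q$ we have
$$\sum_i\min(\mu_i,j)\geq jn/q\geq jq\geq\mu_1+\cdots+\mu_j,$$
and for $j>q$ the left side is $n$. By the Gale--Ryser theorem there is
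$g_0\in S_n$ with $|g_0(B)\cap B'|\leq1$ for all bins $B,B'$. Let $y_1,y_2$ be
independent uniformly random elements of $\prod_B\Sym(B)$, and put
$g=y_2g_0y_1$. Then $g$ never maps two points of one bin into one bin.

For $v,w\in\Omega$ there is at most one point $z$ in the bin of $v$ such that
$g_0(z)$ is in the bin of $w$. We call it the \textit{middle point} of $(v,w)$.
We have $g(v)=w$ if and only if $z$ exists, $y_1(v)=z$ and $y_2(g_0(z))=w$. Let
$\gamma$ be a bijection between two subsets of $\Omega$, of size $|\gamma|$, and
let $E_\gamma$ be the event that $g$ extends $\gamma$. This event is empty, or
it prescribes $|\gamma|$ values of each of $y_1$ and $y_2$. Since
$m(m-1)\cdots(m-j+1)\geq(m/e)^j$ for $j\leq m$, we get
\begin{equation}\label{spread}
\Pr(E_\gamma)\leq(3e/q)^{2|\gamma|}\leq(70/n)^{|\gamma|}.
\end{equation}

\textit{Step 3: pieces.} An element $x\in K$ of prime order $p$ is a product of
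permutations with disjoint supports, its \textit{pieces}, defined as follows. A
\textit{short} piece is a $p$-cycle of $x$ inside a part of type (I) or (II). A
\textit{long} piece is the restriction of $x$ either to the union of $p$ parts
of type (II) which it permutes cyclically, or to a part of type (III) on which
it is nontrivial. The \textit{size} of a piece is its number of $p$-cycles.

Fix $p$ and a point $v$, and let $x$ vary. At most $q^{p-1}$ short pieces move
$v$. We claim that at most $(\eps q)^{a(p-1)}$ long pieces of size $a$ move $v$.
If the part $\Delta$ containing $v$ has type (III), then Lemma~\ref{thin} gives
the smaller bound $2^{ap}$. If it has type (II), then $a=|\Delta|\leq\eps q$.
There are at most $(\eps q)^{2(p-1)}$ choices for the cycle through $v$, and
this cycle determines the $p$ parts. The other cycles can then be chosen in
$((a-1)!)^{p-1}\leq(\eps q)^{(a-2)(p-1)}$ ways. This proves the claim.

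\textit{Step 4: patterns.} Suppose that $K\cap gKg^{-1}\neq1$. Then
$gxg^{-1}=x'$ for some $x,x'\in K$ of prime order $p$. Form a bipartite
multigraph on the pieces of $x$ and of $x'$. Each $p$-cycle of $x$ gives an
edge, joining the piece which contains it to the piece which contains its image
under $g$. By Step~2, no edge joins two short pieces.

A connected component of this graph is an instance of what we call a
\textit{pattern}. A pattern consists of two families of disjoint pieces for the
same prime $p$, and a bijection $\gamma$ between their supports which conjugates
the product of the first family to the product of the second. We require that
the associated multigraph is connected and has no edge between two short pieces.
If it has $c$ edges, then $|\gamma|=cp$. It suffices to find $g$ which extends
the map $\gamma$ of no pattern.

We count the patterns with given $p$ and $c$ and with $\gamma(v)=w$, for given
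$v$ and $w$. Begin by naming the piece of the first family through $v$ and the
piece of the second family through $w$. This determines $\gamma$ on one cycle.
Then repeat the following step $c-1$ times. Take the first point, in a fixed
order, of a cycle which belongs to a named piece and is not yet matched. Name
its partner under $\gamma$ or $\gamma^{-1}$, which matches the whole cycle. If
the partner is not in a named piece of its family, name the piece through it. By
connectedness this describes the whole pattern.

The sizes of the pieces, in the order in which they are named, form a
composition of $2c$. There are at most $16^c$ ways to choose this composition
and to declare each piece short or long. The sizes of the long pieces add up to
at least $c$, since every edge meets a long piece. By Step~3 the number of
patterns is therefore at most
$$16^c\,n^{c-1}\,q^{2c(p-1)}\,\eps^{c(p-1)}\leq(16\eps^{p-1})^c\,n^{cp-1}.$$

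\textit{Step 5: the local lemma.} We consider the nonempty events $E_\gamma$
coming from patterns, with the weights $x_\gamma=(140/n)^{|\gamma|}$. For each
pair $(v,w)$, Step~4 gives
$$\sum_{\gamma(v)=w}x_\gamma\leq\frac1n\sum_{p\geq2}\sum_{c\geq1}
\bigl(16\cdot140^p\,\eps^{p-1}\bigr)^c\leq\frac1{6n}.$$
A neighbour of $E_\gamma$ shares with it a point of the domain, a point of the
range, or a middle point. Each of these $3|\gamma|$ points plays its role in at
most $n$ pairs $(v,w)$; for a middle point the number is at most $q^2$. Hence
the product of $1-x_{\gamma'}$ over the neighbours is at least
$(5/6)^{3|\gamma|}\geq2^{-|\gamma|}$. By (\ref{spread}) the local lemma applies,
and it yields the required $g$.
\end{proof}

\subsection{Passing to a reduced group}

\begin{prop}\label{reduce}
Let $K\leq S_n$ satisfy $c(K)\leq q$, and let its orbits have length at most
$u$, where $u\leq\delta n$. Then there is a set $X$ with $|X|\leq10u/\eps^2$
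such that $K_X$ is reduced.
\end{prop}

\begin{proof}
Put $\ell=\eps q/3$, so that $\ell^2\geq\eps^2n/10\geq2u$. Let $K_0=K$. If some
orbit of $K_i$ has a block system consisting of at least two blocks of size at
least $\ell$, let $K_{i+1}$ be the kernel of $K_i$ on one such system. The
process ends with a subgroup $N$ in whose orbits all proper blocks have size
less than $\ell$.

Any two of the blocks used are nested or disjoint. So we can number the points
of each $K$-orbit $O$ as $1,\ldots,|O|$ in such a way that all these blocks are
intervals. Since $2u\leq\ell^2$, there is a set $X$ which contains exactly
$\lfloor i^2/\ell^2\rfloor$ of the first $i$ points of $O$, for all $O$ and all
$i\leq|O|$. Then $|X|\leq un/\ell^2\leq10u/\eps^2$. For two disjoint intervals
of the same length $r\geq\ell$ in $O$, the numbers of points of $X$ in them
differ by more than $2r^2/\ell^2-2\geq0$. By induction $K_X\leq K_i$ for all
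$i$, so $K_X\leq N$. Subgroups of reduced groups are reduced, so it remains to
show that $N$ is reduced.

For each $N$-orbit $\Gamma$ with $|\Gamma|>q$, choose a system $\Sigma_\Gamma$
of maximal proper blocks. These are singletons if $N^\Gamma$ is primitive. Let
$\Delta$ be an orbit of length $r>q$ with $N^\Delta\geq\Alt(\Delta)$. We claim
that $\Delta$ is isomorphic, as an $N$-set, to $\Sigma_\Gamma$ for some orbit
$\Gamma\neq\Delta$.

Suppose that the kernel of $N$ on each other orbit acts nontrivially on
$\Delta$. Then each of these normal subgroups induces at least $\Alt(\Delta)$.
So does their iterated commutator, which lies in their intersection. This gives
$\Alt(\Delta)\leq N$, contrary to $c(K)\leq q$. Hence, for some orbit
$\Gamma\neq\Delta$, the action on $\Delta$ factors through $N^\Gamma$. In
particular $|\Gamma|\geq r$. The kernel of $N^\Gamma$ on $\Sigma_\Gamma$ lies in
a product of symmetric groups of degree less than $\ell$. It has no composition
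factor $A_r$, so it acts trivially on $\Delta$. Thus $N^\Delta$ is a quotient of
the primitive group induced on $\Sigma_\Gamma$. The degree $m$ of this group
satisfies $r\leq m\leq\delta n\leq\delta r^2$, so $50m^{\sqrt m}<r!/2$. By (P3)
the group is $A_m$ or $S_m$. Therefore $m=r$ and the quotient map is an
isomorphism. As $r>6$, it is induced by a bijection, and the claim follows.

We now define the partition. The orbits of length at most $q$ are parts of type
(I). Sort the other orbits $\Gamma$ into classes according to the isomorphism
type of the $N$-set $\Sigma_\Gamma$. Split each class with at least two members
into pairs and triples. Within each pair or triple, fix isomorphisms and unite
corresponding blocks. The resulting parts have size between $2$ and
$3\ell=\eps q$, so they are of type (II). Finally let $\Gamma$ be alone in its
class. If $N^\Gamma$ is imprimitive, the blocks in $\Sigma_\Gamma$ are parts of
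type (II). If it is primitive, it is proper by the claim, and $\Gamma$ is a part
of type (III). Since $\delta n\leq(\eps q)^2$, the group $N$ is reduced.
\end{proof}

\subsection{The theorem and an example}

\begin{theorem}\label{th-base}
There is an absolute constant $C$ such that
$$\beta(H,G)-C\leq d(H,G)\leq2\beta(H,G)-1$$
for all $n$ and all nontrivial core-free subgroups $H$ of $G=S_n$ or $G=A_n$.
\end{theorem}

\begin{proof}
The second inequality is (\ref{upper}). For the first we may assume that $n$ is
large. Put $k=\lceil d(H,G)/2\rceil$ and let $K$ be as in Lemma~\ref{square}. We
have to show that $\beta(H,G)\leq2k+O(1)$.

If $s<n/2$, then there is a unique set of size $n-s$ whose alternating group
lies in $H$, and $H$ stabilizes it. The corresponding sets for the $k$
conjugates defining $K$ have at most $q+1$ points in common. Each orbit of $K$
lies in this intersection or in the complement of one of the $k$ sets.

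Suppose first that $s\leq\sqrt n-2$. Then $n-ks\leq\sqrt n+1$, and
$(\sqrt n+1)(s+1)<n$. It follows that $k\geq n/(s+1)$. By a theorem of Halasi
\cite{H}, for $n\geq s^2$ the base size of $S_n$ on $s$-subsets is
$\lceil(2n-2)/(s+1)\rceil$. Since $H$ stabilizes an $s$-subset and $G$ is
transitive on these subsets, we get $\beta(H,G)\leq2k$.

Now let $s>\sqrt n-2$. Then all orbits of $K$ have length at most $2s$. By
Lemma~\ref{mark}, stabilizing a set of size $O(s)$ costs $O(1)$ further
conjugates of $H$. We replace $K$ successively by its stabilizers of the
following sets.
\begin{itemize}
\item If $2s>\delta n$, the members of a partition of $\Omega$ into $O(1)$ sets
of size at most $\delta n$. Afterwards all orbits have length at most
$u=\min(2s,\delta n)$.
\item A set consisting of one point from each $\Delta$ of size $q+1$ with
$\Alt(\Delta)\leq K$. It has at most $\sqrt n$ points, and afterwards
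$c(K)\leq q$.
\item The set given by Proposition~\ref{reduce}. Afterwards $K$ is reduced.
\item The set given by Proposition~\ref{two}.
\end{itemize}
These are $O(1)$ sets, each of size $O(s)$. Hence the final group contains an
intersection $J$ of $k+O(1)$ $G$-conjugates of $H$, and $J\cap gJg^{-1}=1$ for
some $g\in S_n$. If $g\in G$, we are done. Otherwise $h=(1\,2)g$ lies in $G$. An
element of $J\cap hJh^{-1}$ which stabilizes $\{1,2\}$ commutes with $(1\,2)$,
so it lies in $J\cap gJg^{-1}=1$. One more application of Lemma~\ref{mark}
completes the proof.
\end{proof}

The second inequality is an equality for Young subgroups of $S_n$. The following
example shows that the first is sharp up to the value of $C$, both for $S_n$ and
for $A_n$.

\begin{example}\normalfont
Let $m\geq1$, $a=4^m$, $n=2a$ and $H=A_a\times A_a$. We show that
$$\beta(H,G)\geq2m\qquad\text{and}\qquad d(H,G)\leq2m+10 .$$
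The $G$-conjugates of $H$ correspond to the divisions of $\Omega$ into two
halves. Any $2m-1$ divisions leave at least four points together, so the
corresponding intersection contains a $3$-cycle. This proves the first
inequality.

Let $\lambda\vdash a$. Let $\mu$ consist of the first $2^m$ rows of $\lambda$,
and $\nu$ of the remaining rows. Then $\nu$ has at most $2^m$ columns, and
$\chi^\mu\otimes\chi^\nu$ occurs in the restriction of $\chi^\lambda$ to
$S_{|\mu|}\times S_{|\nu|}$. Given an irreducible character $\chi$ of
$S_a\times S_a$, split both halves of $\Omega$ in this way. This yields four
regions. Let $V$ be the union of the two regions which belong to the partitions
$\nu$.

Number the points region by region. The residue classes modulo $2^m$ cut each
region into $2^m$ classes whose sizes differ by at most one. By Young's rule,
the restriction of $\chi$ to the Young subgroup of all these classes contains
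the sign of the action on $V$. The $m$ binary digits of the residue define $m$
divisions of $\Omega$ into halves. Choose two more halves which meet in a single
point $v$. Choose another two whose symmetric difference is whichever of $V$ and
$V\triangle\{v\}$ has even size. Let $K$ be the intersection of $H$ with these
$m+4$ conjugates. Then $K$ lies in the Young subgroup above and acts evenly on
$V$. So $\chi$ has a $K$-fixed vector.

The constituents of $\chi$ on $H$ are conjugate under $S_a\times S_a$, and every
irreducible character of $H$ is such a constituent for some $\chi$.
Proposition~\ref{crit} now gives $d(H,G)\leq2(m+5)$.
\end{example}

\begin{remark}\normalfont
The constant $C$ produced by the proof is very large. We do not know whether
Theorem~\ref{th-base} holds with $C=0$. For the alternating groups the theorem
bounds the depth of every subgroup, but we have not obtained an exact analogue
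of Theorem~\ref{th-wreath}.
\end{remark}

\end{document}
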